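# Atom-by-atom extraction from a lattice soliton of arbitrary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of three and four atoms have shown that a weak modulation of the tunnelling rate removes a single atom from a soliton of the attractive Bose-Hubbard model. The largest atom number for which this works was left open. We prove that within this model there is no such limit. Below a threshold in $J/|U|$ that does not depend on the atom number, one sequence of weak pulses converts an $N$-atom soliton into a soliton of prescribed size $n\ge3$ and $N-n$ separated outgoing atoms. The initial number need only be known to lie between $3\bar N/4$ and $\bar N$. The duration is polynomial in $\bar N$, and the error of the whole cascade is bounded independently of $\bar N$. At fixed $J/|U|$, longer pulses make the error exponentially small in $n$. The centre-of-mass wavefunction is preserved. We also derive the emission rate of a large soliton.

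## 1. Introduction

Samples with a definite number of atoms are the starting point of many few-body experiments. For fermions they can be prepared by spilling a trap [1]. For bosons, the proposed methods include culling a repulsive gas [2], number-selective transfer between internal states [3,4] and adiabatic passage between three wells [5]. Interaction blockade has also been used to filter site occupations in an experiment [6].

Attractive bosons on a lattice form self-bound states, or quantum solitons [7,8]. Hamodi and Khaykovich [9] proposed to reduce their size by modulating the tunnelling rate at the frequency that releases one atom. They demonstrated the steps $3\to2$ and $4\to3$ numerically, with a stronger interaction for the larger soliton. They expected the scheme to be efficient only for small solitons, since the relative change of the binding energy decreases with the atom number, and they left the limit as an open question.

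Three effects could set such a limit. The tunnelling out of the soliton is Bose enhanced by a factor $\sqrt N$. Channels in which several atoms leave can become resonant. Finally, errors accumulate along the cascade while the atoms already emitted remain in the lattice. Rigorous results on ionization by periodic fields [10,11] concern a fixed Hamiltonian and do not give bounds uniform in the particle number. Emission from a driven condensate into a lattice has been studied at the mean-field level [12], which does not resolve single atoms.

In this paper we show that none of these effects limits the atom number. The mechanism is the one proposed in [9]. The new result is a proof that it works for the full many-body dynamics, through arbitrarily many steps, at one fixed interaction strength. We construct an approximate solution of the Weisskopf-Wigner type [13] and bound its error. The estimates use the exponential weights of Combes and Thomas [14] and the device of adding an unknown to make a linear problem invertible [15]. All estimates are proved below.

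## 2. Bose-Hubbard model

### 2.1. Stationary Hamiltonian

Consider bosons on a ring of $M$ sites with tunnelling rate $J$ and interaction $U<0$. We set $\hbar=J=1$ and $\lambda=J/|U|$, so that

$$H=D-K,\qquad K=\sum_j(a_{j+1}^\dagger a_j+\mathrm{H.c.}),\qquad D=-\frac1{2\lambda}\sum_jn_j(n_j-1).$$

The *soliton band* of $N$ atoms is the span of the $M$ lowest eigenstates.

We label the sites symmetrically about the origin and write $|l\rangle$ for the state with $l$ atoms on site 0. To each Fock state of $l$ atoms we assign

$$k=l-n_0,\qquad w=\sum_j|j|\,n_j\ge k .$$

Thus $k$ counts the atoms outside site 0, and each hop changes $w$ by one. Let $\mathcal V_l$ be spanned by the Fock states with $w\le l/10$, and let $\Pi_l$ project onto it. The *localized soliton* $\varphi_l$ is the normalized ground state of $H$ restricted to $\mathcal V_l$, with $\langle l|\varphi_l\rangle>0$. Its energy is $E_l$.

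With $\mathcal T$ the translation operator, we write

$$\Phi[b]=\sum_xb_x\mathcal T^x\Phi .$$

Section 4.4 shows that the states $\varphi_N[b]$ approximate the soliton band, so that $b$ is the centre-of-mass wavefunction. For a one-atom wavefunction $u$ we put $a^\dagger(u)=\sum_ju_ja_j^\dagger$ and $(hu)_j=-u_{j+1}-u_{j-1}$.

### 2.2. The time dependent model

The driven Hamiltonian is $H-\varepsilon(t)K$. Given a target $n$ and an upper bound $\bar N$ on the initial number, we apply consecutive pulses labelled $m=\bar N,\bar N-1,\dots,n+1$. Pulse $m$ lasts a time $L_m$. With $t$ measured from its start,

$$\varepsilon(t)=2f(t)\cos\omega_mt,\qquad f(t)=\Big(\frac{\ln L_m}{mL_m}\Big)^{1/2}F(t/L_m).\tag{1}$$

Here $F$ is a fixed smooth real function supported in $[1/4,3/4]$, with $\int F^2=1$. The frequency is $\omega_m=E_{m-1}-E_m$ for $m\ge m_0$ and $\omega_m=(m-1)/\lambda$ for $m<m_0$, where $m_0$ is the constant in the theorem below. The total duration is $T=\sum_mL_m$.

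**Theorem.** *There are absolute constants $\lambda_0>0$, $m_0$ and $C$ with the following property. Let $\lambda\le\lambda_0$ and $3\le n<\bar N$, and suppose that either*

*(i) $\delta=\lambda^{1/2}\ln^C(1/\lambda)$, or*

*(ii) $n\ge m_0$ and $\lambda^{n/500}\le\delta\le1$.*

*Then the lengths $L_m$ can be chosen so that $|\varepsilon(t)|\le\lambda^{1/5}$ and $T\le(\bar N/\lambda)^C\delta^{-2}$, and the following holds on every ring with $M\ge10T$.*

*Let $\max(n,3\bar N/4)\le N\le\bar N$. Let $\Psi(0)$ be any normalized state of the $N$-atom soliton band, and put $b_x=\langle\mathcal T^x\varphi_N|\Psi(0)\rangle$. Then*

$$\Big\|\Psi(T)-e^{i\vartheta}\big(a^\dagger(u^{(N)})\cdots a^\dagger(u^{(n+1)})\varphi_n\big)[b]\Big\|\le\delta .\tag{2}$$

*The $u^{(m)}$ are normalized wave packets whose supports are disjoint from each other and from the sites occupied in $\varphi_n$. They do not depend on $N$ or on $\Psi(0)$, and the phase $\vartheta$ does not depend on $\Psi(0)$.*

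In particular, a site-resolved measurement finds a cluster of exactly $n$ atoms, with all other atoms isolated, with probability at least $1-\delta^2$. Since the atom number is conserved, this also holds for mixtures and superpositions of the allowed values of $N$.

Below, $C$ denotes absolute constants that may change from line to line, and $\lambda$ is sufficiently small. Until section 4.4 we work on the infinite lattice.

## 3. Localized states and resonance conditions

### 3.1. A bound uniform in the atom number

On Fock states of $l$ atoms,

$$D=E_l^0+\frac d\lambda,\qquad E_l^0=-\frac{l(l-1)}{2\lambda},\qquad d=\sum_{i<j}n_in_j ,$$

and $k(l-k)\le d\le k(l-k)+k(k-1)/2$. In $\mathcal V_l$ we therefore have $d\ge0.9\,kl$. We set $\rho=\lambda^{-1/4}$.

The Bose enhanced hops connect sectors with adjacent values of $k$. The key point is that at least one of two adjacent sectors is always detuned by an amount proportional to $l$, and this cancels the enhancement.

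**Lemma 1.** *Let $S=l(k+1)/\lambda$, except possibly in one sector $k\le2$ where $S=1/\lambda$. Let $\mathcal W$ be $\mathcal V_l$ or its subspace $k\ge1$. If $|D-z|\ge S/200$ on $\mathcal W$, then the restriction of $H-z$ to $\mathcal W$ has an inverse $\mathcal R(z)$, and*

$$\|S^{1/2}r^w\mathcal R(z)\Phi\|\le C\|S^{-1/2}r^w\Phi\|,\qquad1\le r\le\rho^2 .\tag{3}$$

*Proof.* The part of $K$ that preserves $k$ has norm at most $2k$ in sector $k$. The block from $k$ to $k+1$ is $(a_1^\dagger+a_{-1}^\dagger)a_0$, with norm at most $\sqrt{2l(k+1)}$. Since $S(k)S(k+1)\ge l(k+1)/\lambda^2$,

$$\|S^{-1/2}KS^{-1/2}\|\le(4+2\sqrt2)\lambda<7\lambda .$$

The entries of $K$ are nonnegative, and conjugation by $r^w$ multiplies each by at most $r$. Hence $S^{-1/2}r^w(H-z)r^{-w}S^{-1/2}$ differs from the diagonal operator $(D-z)/S$ by at most $7\lambda^{1/2}$ in norm. The Neumann series gives (3). ∎

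**Lemma 2.** *The state $\varphi_l$ is unique, real and mirror symmetric, and $E_l^0-C\lambda\le E_l\le E_l^0$. It has the form $\varphi_l=\alpha|l\rangle+\psi$, where $\psi$ lies in the sectors $k\ge1$ and*

$$\|\psi\|\le C\lambda/\sqrt l,\qquad\|\sqrt{k+1}\,\rho^{2w}\psi\|\le C\sqrt{\lambda/l}.\tag{4}$$

*Proof.* For $l<10$ we have $\varphi_l=|l\rangle$. Otherwise apply Lemma 1 on the subspace $k\ge1$, with no exceptional sector and $|z-E_l^0|\le1$. There $D-z>0$, so the same estimate gives $\mathcal R(z)>0$.

Since $\|S^{-1/2}K|l\rangle\|^2=\lambda$, the continuous function $E_l^0-\langle l|K\mathcal R(z)K|l\rangle$ takes values in $[E_l^0-C\lambda,E_l^0]$. It therefore has a fixed point $z$, at which $|l\rangle+\mathcal R(z)K|l\rangle$ is an eigenvector. This is the unique ground state, because $H-z$ is positive on a subspace of codimension one. The bounds follow from (3) with $r=1$ and $r=\rho^2$. ∎

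We will also need to solve, for given $\Phi\in\mathcal V_l$, the equation

$$\Pi_l(H-E_l)\xi-\sigma\varphi_l=\Phi .\tag{5}$$

Take $\sigma=-\langle\varphi_l|\Phi\rangle$, and let $\xi$ be $\mathcal R(E_l)$ applied to the $k\ge1$ part of $\Phi+\sigma\varphi_l$. The difference between the two sides of (5) is then a multiple of $|l\rangle$ orthogonal to $\varphi_l$, so it vanishes.

### 3.2. Off-resonant channels

Fix $m\ge m_0$ and write $\omega=\omega_m$. By Lemma 2, $\omega=(m-1)/\lambda+O(\lambda)$.

**Lemma 3.** *Lemma 1 applies on $\mathcal V_l$ at $z=E_l+s\omega$ for $3m/4\le l\le m$ and $s=\pm1,\pm2$, except when $l=m$ and $s=1$.*

*Proof.* We have $\lambda(D-z)=d-s(m-1)+O(\lambda^2)$. For $s<0$ this is at least $0.9kl+l/2$.

For $s=1$ and $l<m$, take $k=1$ as the exceptional sector. There $|d-(m-1)|=m-l\ge1$. For $k=0$ the distance is $m-1$, and for $k\ge2$ it is at least $0.9kl-4l/3$.

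For $s=2$, take $k=2$ as the exceptional sector. There $d\le2l-3$, so the distance to $2(m-1)$ is at least 1. For $k\le1$ it is at least $m-1$. For $k\ge3$ it is at least $0.9kl-8l/3\ge l(k+1)/120$. ∎

Once this uniform invertibility is established, polynomial factors will be harmless. We write $O_*(x)$ for a number or vector of size at most $(m/\lambda)^cx$, with an absolute constant $c$. We call $\Phi$ *local* if $\rho^w\Phi=O_*(1)$, and *strongly local* if $\rho^{2w}\Phi=O_*(1)$.

The states $\varphi_l$ are strongly local. Both properties are preserved by $K$, by the inverses of Lemma 3 and by the solution of (5). For a local vector and $l\ge3m/4$,

$$(1-\Pi_l)\Phi=O_*(\rho^{-l/10})=O_*(\nu),\qquad\nu=\lambda^{m/60}.$$

An equation between local vectors that is solved in $\mathcal V_l$ therefore holds on the whole lattice up to $O_*(\nu)$. We denote such an equality by $\approx$. For example, $H\varphi_l\approx E_l\varphi_l$.

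### 3.3. The resonant channel

The frequency $\omega$ places the emitted atom at the centre of its band. The corresponding outgoing wave is $v_j=i^{|j|}$ for $j\ne0$, with $v_0=0$. The vector $p=hv$ has components $p_{\pm1}=1$ and $p_0=-2i$, and vanishes elsewhere. Define

$$W=[H,a^\dagger(v)]=a^\dagger(p)-\lambda^{-1}\sum_jv_ja_j^\dagger n_j .\tag{6}$$

In sector $k$, the absolute row and column sums of $\sum_jv_ja_j^\dagger n_j$ are at most $k\sqrt{k+1}$. This operator also at most doubles $w$. Hence $W$ maps strongly local vectors to local ones.

**Lemma 4.** *There are a local vector $\xi_1\in\mathcal V_m$ and a number $\beta=\sqrt m\,(1+O(\lambda^{1/4}))$ such that*

$$(H-E_{m-1})\xi_1+\beta W\varphi_{m-1}\approx K\varphi_m .\tag{7}$$

Equation (7) describes the response of the soliton to the drive: a local deformation, and an atom leaving the daughter soliton with amplitude $\beta$. The proof is in Appendix A.

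## 4. Induced transitions

Let $\mathcal L=i\partial_t-H+\varepsilon(t)K$. By Duhamel's formula, a trial function $\Phi(t)$ differs from the exact solution by at most the initial error plus $\int\|\mathcal L\Phi\|\,dt$.

In sections 4.1 and 4.2 we consider one pulse with $m\ge m_0$ and length

$$m/\lambda\le L\le\lambda^{-m/90}.\tag{8}$$

Then $\ln L=O_*(1)$, $f=O_*(L^{-1/2})$, $\dot f=O_*(L^{-3/2})$ and $\nu\le L^{-3/2}$.

### 4.1. A soliton under an off-resonant pulse

Let $3m/4\le l<m$. Lemma 3 and equation (5) give real, strongly local vectors $\chi_s\in\mathcal V_l$ and a real number $\Delta=O_*(1)$ such that

$$\begin{aligned}(H-E_l\mp\omega)\chi_{\pm1}&\approx K\varphi_l,\\(H-E_l\mp2\omega)\chi_{\pm2}&\approx K\chi_{\pm1},\\(H-E_l)\chi_0-\Delta\varphi_l&\approx K(\chi_1+\chi_{-1}).\end{aligned}$$

With $\theta(t)=\Delta\int_0^tf^2$, define

$$X_l=e^{-iE_lt-i\theta}\Big[\varphi_l+f\sum_{s=\pm1}e^{-is\omega t}\chi_s+f^2\sum_{s=0,\pm2}e^{-is\omega t}\chi_s\Big].$$

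These equations cancel the terms of order $f$ and $f^2$ in $\mathcal LX_l$. Every remaining term contains $\dot f$, $f^3$ or $\nu$, so

$$\mathcal LX_l=O_*(L^{-3/2}).\tag{9}$$

At both ends of the pulse, $X_l$ equals $\varphi_l$ up to a phase. A soliton with fewer than $m$ atoms is thus left intact, with error $O_*(L^{-1/2})$.

### 4.2. Extracting one atom from a large soliton

For any $u(t)$ and $\Phi(t)$,

$$\mathcal L\,a^\dagger(u)\Phi=a^\dagger(u)\mathcal L\Phi+a^\dagger(R)\Phi+\lambda^{-1}\sum_ju_ja_j^\dagger n_j\Phi,\qquad R=i\dot u-(1+\varepsilon)hu.\tag{10}$$

For a free atom, the modulation only changes the clock to $\tau(t)=\int_0^t(1+\varepsilon)$. Integration by parts gives $|\tau-t|\le C\lambda$ during the pulse. We describe the emitted atom by the rigid packet

$$u_j(t)=v_j\,G(\tau-|j|/2),\tag{11}$$

where $G$ is smooth and supported in $[L/4,3L/4]$.

For $|j|\ge2$ and $x=\tau-|j|/2$,

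$$R_j=i(1+\varepsilon)v_j\big[G'(x)-G(x+\tfrac12)+G(x-\tfrac12)\big].$$

The bracket is bounded by $C\sup|G'''|$ and vanishes outside $CL$ sites. The same expression appears at $j=\pm1$, together with a boundary term. Thus, up to a vector of norm at most $C\sqrt L\sup|G'''|$, the only nonzero components of $R$ are

$$R_{\pm1}=-(1+\varepsilon)G(\tau),\qquad R_0=2i(1+\varepsilon)G(\tau-\tfrac12).\tag{12}$$

Write $\varphi=\varphi_m$ and $\varphi'=\varphi_{m-1}$, and let $\chi_s$ and $\theta$ be those of $X_{m-1}$. Take $\xi_1$ and $\beta$ from Lemma 4. Lemma 3 and equation (5) give local vectors $\xi_s\in\mathcal V_m$ and a number $\sigma=O_*(1)$ such that

$$\begin{aligned}(H-E_m+\omega)\xi_{-1}&\approx K\varphi,\\(H-E_m+2\omega)\xi_{-2}&\approx K\xi_{-1},\\(H-E_m-2\omega)\xi_2&\approx K\xi_1-\beta\big(W\chi_1+a^\dagger(p)\varphi'\big),\\(H-E_m)\xi_0-\sigma\varphi&\approx K(\xi_1+\xi_{-1})-\beta\big(W\chi_{-1}+a^\dagger(p)\varphi'\big).\end{aligned}\tag{13}$$

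Appendix B shows that

$$\mathrm{Im}\,\sigma=-2|\beta|^2+O_*(\nu).\tag{14}$$

For $m_0$ large enough, this gives $\mathrm{Im}\,\sigma=-2m(1+O(\lambda^{1/4}))\le-m$. Set

$$A(t)=\exp\Big(-i\sigma\int_0^tf^2\Big),\qquad G=\beta fAe^{i\theta}.$$

Then $|A|\le1$, and (1) gives $|A(L)|\le1/L$. For $s\le3$, the $s$th derivative of $G$ is $O_*(L^{-1/2-s})$, and $\|u\|=O_*(1)$. The trial function is

$$\Psi_m=a^\dagger(u)X_{m-1}+Ae^{-iE_mt}\Big[\varphi+f\sum_{s=\pm1}e^{-is\omega t}\xi_s+f^2\sum_{s=0,\pm2}e^{-is\omega t}\xi_s\Big].\tag{15}$$

**Proposition 5.** *$\mathcal L\Psi_m=O_*(L^{-3/2})$.*

*Proof.* The atoms of $X_{m-1}$ occupy sites with $|j|\le m/10$. On these sites, $G(\tau-|j|/2)=G(t)+O_*(L^{-3/2})$. Equations (6), (9), (10) and (12) therefore give

$$\mathcal L\,a^\dagger(u)X_{m-1}=-G(t)\big[W+\varepsilon a^\dagger(p)\big]X_{m-1}+O_*(L^{-3/2}).$$

Since $E_{m-1}=E_m+\omega$, to the same accuracy this equals

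$$-\beta Ae^{-iE_mt}\Big\{fe^{-i\omega t}W\varphi'+f^2e^{-2i\omega t}\big[W\chi_1+a^\dagger(p)\varphi'\big]+f^2\big[W\chi_{-1}+a^\dagger(p)\varphi'\big]\Big\}.$$

Now apply $\mathcal L$ to the second term of (15), using $i\dot A=\sigma f^2A$. Up to $O_*(L^{-3/2})$, the result is $Ae^{-iE_mt}$ times

$$\begin{aligned}&f\sum_\pm e^{\mp i\omega t}\big[(E_m\pm\omega-H)\xi_{\pm1}+K\varphi\big]+f^2\sum_\pm e^{\mp2i\omega t}\big[(E_m\pm2\omega-H)\xi_{\pm2}+K\xi_{\pm1}\big]\\&\qquad+f^2\big[\sigma\varphi+(E_m-H)\xi_0+K(\xi_1+\xi_{-1})\big].\end{aligned}$$

In the sum of the two contributions, each of the five harmonics cancels up to $O_*(\nu)$, by (7) or (13). ∎

At $t=0$ we have $\Psi_m=\varphi_m$. At $t=L$, the trial function is within $1/L$ of a phase times $a^\dagger(u)\varphi_{m-1}$, and $u$ is supported in $|j|\ge L/2-2$. Exactly one atom has left, with error $O_*(L^{-1/2})$. By unitarity, $\|u(L)\|=1+O_*(L^{-1/2})$.

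During the pulse, the survival probability of the parent is $|A(t)|^2+O_*(L^{-1/2})$. In terms of the instantaneous modulation amplitude $\varepsilon_0=2f$, the function $|A|^2$ decays at the rate

$$\Gamma=mJ\varepsilon_0^2\big(1+O(\lambda^{1/4})\big).$$

This extends to large solitons the quadratic golden-rule law found numerically for three atoms in [9], and fixes its coefficient.

### 4.3. Extracting one atom from a small soliton

The finitely many steps $4\le m<m_0$ need a different argument, because higher-order resonances can occur there. We use shorter pulses, with $L=\lambda^{-1/2}$ and $\omega=(m-1)/\lambda$. The symbol $\tilde O$ allows constants depending on $m_0$ and powers of $\ln(1/\lambda)$.

Start from

$$X_l^0=e^{-iE_l^0t}|l\rangle\quad(3\le l<m),\qquad\Psi_m^0=Ae^{-iE_m^0t}|m\rangle+a^\dagger(u)X_{m-1}^0 ,$$

with $A=\exp(-2m\int_0^tf^2)$ and $G=\sqrt m\,fA$ in (11). Put $\zeta=(a_1^\dagger+a_{-1}^\dagger)|m-1\rangle$. Equations (10) and (12) give

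$$\begin{aligned}\mathcal L\Psi_m^0={}&e^{-iE_m^0t}\big[i\dot A+2i\sqrt m(1+\varepsilon)e^{-i\omega t}G(\tau-\tfrac12)\big]|m\rangle\\&+e^{-iE_{m-1}^0t}(1+\varepsilon)\big[\sqrt m\,Ae^{i\omega t}-G(\tau)\big]\zeta\\&+(1+\varepsilon)a^\dagger(u)KX_{m-1}^0+\tilde O(L^{-3}).\end{aligned}$$

Insert $\varepsilon=f(e^{i\omega t}+e^{-i\omega t})$. The resonant coefficients in the first two lines are $2i\sqrt m\,f\,[G(\tau-\tfrac12)-G(t)]$ and $G(t)-G(\tau)$. Both are $\tilde O(\lambda)$. The other terms in those lines are detuned by nonzero multiples of $\omega$.

In the third line, $\lambda(D-E_{m-1}^0)$ equals $m-2$ or $m-3$. In $\mathcal LX_l^0=(1+\varepsilon)KX_l^0$, we have $\lambda(D-E_l^0)=l-1$. None of these numbers equals $0$ or $\pm(m-1)$.

The nonresonant part of each residual is therefore a sum of a bounded number of terms $e^{-izt}\psi(t)$, where $D\psi=E\psi$, $|z-E|\ge1/\lambda$ and $\psi,\dot\psi=\tilde O(1)$. For each of them,

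$$\mathcal L\,\frac{e^{-izt}\psi}{z-E}=e^{-izt}\psi+\frac{e^{-izt}\,[\,i\dot\psi+(1+\varepsilon)K\psi\,]}{z-E}.$$

Subtracting the correctors $e^{-izt}\psi/(z-E)$ changes the trial functions by $\tilde O(\lambda)$ and reduces their residuals to $\tilde O(\lambda)$. We call the corrected functions $X_l$ and $\Psi_m$.

Since $A(L)=\lambda$, the two conclusions of sections 4.1 and 4.2 hold again, now with error $\tilde O(\lambda L)=\tilde O(\lambda^{1/2})$. The pulse removes exactly one atom from $|m\rangle$ and leaves $|l\rangle$ intact.

### 4.4. The cascade

We now prove the theorem.

*Pulse lengths.* After its own pulse, each packet continues to move according to (11), with $\tau$ running on through the later pulses. The boundary terms (12) then vanish. Its residual $R$ is $O_*(L_m^{-3})$ for $m\ge m_0$ and $\tilde O(L_m^{-3})$ for $m<m_0$. We will take $L_m$ nondecreasing in $m$, so the remaining time is at most $mL_m$.

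Fix an absolute $c\ge1$ such that, for $m\ge m_0$,

$$\delta_m=(m/\lambda)^cL_m^{-1/2}$$

bounds the errors of sections 4.1 and 4.2, and also the integral of $\|R\|$ over the remaining time. For $m<m_0$, the corresponding bound is $\delta_m=\tilde O(\lambda^{1/2})$.

Put $\delta'=\delta$ if $n\ge m_0$, and $\delta'=1$ otherwise. Choose

$$L_m=(m/\lambda)^{2c+4}\delta'^{-2}\quad(m\ge m_0),\qquad L_m=\lambda^{-1/2}\quad(m<m_0).$$

We take $m_0\ge250$, so that for $n\ge m_0$ case (i) is contained in case (ii). Thus $\delta'\ge\lambda^{m/500}$ for every pulse. We also take $m_0$ large enough that (8) then holds for all $\lambda\le1/2$. The constant $\lambda_0$ is chosen last.

These lengths give the stated bounds on $T$ and $\varepsilon$. They also give $\delta_m=(\lambda/m)^2\delta'$ for $m\ge m_0$, so

$$\sum_m\delta_m\le\lambda^2\delta\quad(n\ge m_0),\qquad\sum_m\delta_m=\tilde O(\lambda^{1/2})\quad(n<m_0).\tag{16}$$

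*The trial function.* During a pulse $m>N$ we use $X_N$, which is allowed because $N\ge3\bar N/4\ge3m/4$. During a pulse $m\le N$ we use

$$a^\dagger(u^{(N)})\cdots a^\dagger(u^{(m+1)})\,\Psi_m .$$

Constant phases are chosen to match consecutive pulses. At the junctions we discard the term proportional to $A(L_m)$ and remove or insert the correctors of section 4.3. Where necessary, we also exchange $\varphi_l$ and $|l\rangle$, at a cost $O(\lambda)$ by (4).

All packets move rigidly with the same clock. Packet $m$ stays at least $L_m/2-2$ sites from the origin and from the next packet. The interaction term in (10) therefore vanishes for every packet already emitted, and the norms of the products factorize.

Moreover, $\frac{d}{dt}\|u^{(m)}\|$ is bounded in modulus by $\|R\|$. Hence $\|u^{(m)}\|=1+O(\delta_m)$ at all later times, and products of these norms are bounded by (16). The integrated residuals and the jumps thus total at most $C\sum_m\delta_m$, plus $C\lambda$ if $n<m_0$. Normalizing the final packets costs an amount of the same order.

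The trial function and its residual are supported in $|j|\le3T$. These estimates therefore hold unchanged on a ring with $M\ge10T$.

*Centre-of-mass superpositions.* Every residual or jump $\Phi$ above satisfies

$$\|\Phi[b]\|\le3\|b\|\,\|\Phi\|.\tag{17}$$

For the pulses $m\ge m_0$, and for the exchange of $\varphi_l$ and $|l\rangle$, site 0 is the unique most occupied site in every Fock state that occurs. The translates of $\Phi$ are then orthogonal.

For $m<m_0$, the atoms emitted earlier are more than four sites from all other atoms. Of the remaining atoms, at least three lie in the window $|j|\le2$, and at most one lies outside it. If two translates share a Fock state, their windows must therefore intersect. At most five translates share any Fock state, and the Cauchy-Schwarz inequality gives (17).

By (17) and translation invariance, the error bound holds for the initial state $\varphi_N[b]$ with any $\|b\|\le1$.

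*The initial state.* On the orthogonal complement of the $M$ states $\mathcal T^x|N\rangle$,

$$H-E_N^0\ge(N-1)/\lambda-2N\ge N/(2\lambda).$$

By the min-max principle, all eigenvalues outside the soliton band obey the same lower bound.

The map $b\mapsto\varphi_N[b]$ is an isometry. For $N\ge m_0$ and $\|b\|=1$, section 3.2 with $m=N$ and orthogonality of the translates give $(H-E_N)\varphi_N[b]=O_*(\lambda^{N/60})$. For $m_0$ large, $\varphi_N[b]$ therefore lies within $\lambda^{N/100}$ of the soliton band. The two subspaces both have dimension $M$, so the converse bound holds as well:

$$\|\Psi(0)-\varphi_N[b]\|\le\lambda^{N/100},$$

with $b$ as in the theorem. For $N<m_0$, the same argument with $|N\rangle$ in place of $\varphi_N$, together with (4), gives the bound $C\lambda$.

Adding this initial error to the error of the cascade and using (16) proves (2). ∎

### 4.5. Experimental considerations

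The protocol uses only a global modulation of the tunnelling rate. Consecutive frequencies differ by $|U|+O(J^2/|U|)$, while the band of the emitted atom has width $4J$. Selectivity is decided by this absolute spacing, which does not shrink with the atom number.

The initial number need not be measured. For a Poisson distribution with mean $\mu\ge7n/6$, take $\bar N=\lfloor8\mu/7\rfloor$. By the Chernoff bound, $N$ falls outside the allowed window with probability at most $2e^{-\mu/147}$.

The result has several limitations.

- The constants are not evaluated, so we do not claim that the couplings $U/J=-10$ and $-20$ simulated in [9] lie below the threshold. We also assume exact pulse frequencies.
- The step $3\to2$ is not covered. There the atom and the dimer exchange places resonantly [16], so the daughter recoils.
- Higher Bloch bands and three-body loss lie outside the model and will limit the atom number in a real lattice.
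- The finite bandwidth is essential to the proof. In free space the ionization threshold grows as $m(m-1)$ [17] and the continuum has no upper edge. A frequency above the threshold of the parent is then also above that of the daughter.

## 5. Conclusion

We have proved that extraction of atoms one by one works for solitons of arbitrary size in the strongly attractive Bose-Hubbard model. This answers the question raised in [9]. The required interaction strength and the error bound for the full cascade are independent of the initial atom number, and the duration is polynomial in it. A single pulse sequence maps a macroscopic range of initial numbers to the same final number and preserves the centre-of-mass state. For large targets, the attainable error decreases exponentially with the size of the final soliton.

The optimal threshold, the optimal duration and the removal of the condition $N\ge3\bar N/4$ remain open.

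## Appendix A. The outgoing solution

We prove Lemma 4, working with mirror symmetric vectors in $\mathcal V_m$. In sector $k=1$, such a vector is specified by its amplitudes $\xi(j)$ for an atom at $\pm j$, where $1\le j\le j_*=\lfloor m/10\rfloor$. As unknowns we take $\beta$ and a vector $\xi$ with $\xi(j_*)=0$. There are then as many unknowns as equations.

In this appendix, put $S=1$ in sector $k=1$ and $S=m(k+1)/\lambda$ elsewhere. The norms for unknowns and for data are

$$\|(\xi,\beta)\|_+=\|S^{1/2}\rho^w\xi\|+\rho|\beta|,\qquad\|\Phi\|_-=\|S^{-1/2}\rho^w\Phi\|.$$

We compare the two maps

$$\begin{aligned}\mathcal A(\xi,\beta)&=\Pi_m\big[(H-E_{m-1})\xi+\beta W\varphi_{m-1}\big],\\\mathcal A_0(\xi,\beta)&=(D-E_{m-1}^0-K_1)\xi+\beta\zeta .\end{aligned}$$

Here $K_1$ is the block of $\Pi_mK\Pi_m$ within sector $k=1$, and $\zeta=(a_1^\dagger+a_{-1}^\dagger)|m-1\rangle$.

*The map $\mathcal A_0$ has a bounded inverse.* Outside sector $k=1$ it is diagonal, and $|D-E_{m-1}^0|\ge S/200$. In sector $k=1$ we have $D=E_{m-1}^0$. With the conventions $\xi(0)=-\beta$ and $\xi(j_*+1)=0$, the equations there read

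$$-\xi(j-1)-\xi(j+1)=\Phi(j),\qquad1\le j\le j_* .$$

Solving inwards gives

$$\xi(j-1)=-\Phi(j)+\Phi(j+2)-\Phi(j+4)+\dots$$

After multiplication by $\rho^j$, this is a convolution whose kernel has absolute sum at most $\sum_{s\ge0}\rho^{-2s}\le2$. Hence $\|\mathcal A_0^{-1}\Phi\|_+\le C\|\Phi\|_-$.

*The difference $\mathcal A-\mathcal A_0$ is small.* The block estimates in the proof of Lemma 1, with the present $S$, show that $K-K_1$ contributes at most $C\rho\lambda^{1/2}=C\lambda^{1/4}$ to the operator norm. The shift $E_{m-1}-E_{m-1}^0$ contributes at most $C\lambda$. For the term containing $\beta$, we claim that

$$\|W\varphi_{m-1}-\zeta\|_-\le C.\tag{A1}$$

Write $\varphi_{m-1}=\alpha|m-1\rangle+\psi$, where $1-\alpha=O(\lambda^2/m)$ by (4). Then

$$W\varphi_{m-1}-\zeta=(\alpha-1)\zeta-2i\alpha\sqrt m\,|m\rangle+a^\dagger(p)\psi-\lambda^{-1}\sum_jv_ja_j^\dagger n_j\psi .$$

The first two terms have norms at most $C\rho\lambda^2$ and $2\lambda^{1/2}$. Since $S\ge1$, the third has norm at most $C\rho\sqrt m\,\|\rho^w\psi\|\le C\lambda^{1/4}$. The fourth lies in the sectors $k\ge2$. By the bounds following (6), its norm is at most

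$$\lambda^{-1}(\lambda/m)^{1/2}\|k\rho^{2w}\psi\|\le\lambda^{-1/2}\|\sqrt{k+1}\,\rho^{2w}\psi\|\le C .$$

This proves (A1). As $\beta$ carries the weight $\rho$, its term contributes at most $C/\rho=C\lambda^{1/4}$ to the operator norm. The Neumann series now gives $\|\mathcal A^{-1}\Phi\|_+\le C\|\Phi\|_-$.

*The source.* We have $K|m\rangle=\sqrt m\,\zeta$, and $K$ has norm at most $C\sqrt{m(k+1)}$ on sector $k$. Equation (4) therefore gives $\|K\varphi_m-\sqrt m\,\zeta\|_-\le C$. Together with (A1),

$$\|\Pi_mK\varphi_m-\mathcal A(0,\sqrt m)\|_-\le C\sqrt m .$$

The solution of $\mathcal A(\xi_1,\beta)=\Pi_mK\varphi_m$ thus satisfies

$$\|\rho^w\xi_1\|+\rho\,|\beta-\sqrt m|\le C\sqrt m .$$

The vectors $K\xi_1$, $W\varphi_{m-1}$ and $K\varphi_m$ are local, so removing $\Pi_m$ costs $O_*(\nu)$. This proves Lemma 4. ∎

## Appendix B. The decay rate

We prove (14) by a flux balance. Let $\tilde v$ be $v$ restricted to $|j|\le m$, and put $g=h\tilde v-p$. The vector $g$ is supported on $|j|=m,m+1$, with $g_{\pm m}=v_{m+1}$. Hence $\langle\tilde v|g\rangle=2i$. On $\mathcal V_{m-1}$,

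$$[H,a^\dagger(\tilde v)]=W+a^\dagger(g),\qquad[K,a^\dagger(\tilde v)]=-a^\dagger(p+g),$$

and every vector created by $a^\dagger(g)$ is orthogonal to $\mathcal V_m$.

Using $H\varphi\approx E_m\varphi$ and $(H-E_m)\chi_{-1}\approx K\varphi'$, we obtain

$$\begin{aligned}\langle\varphi|W\chi_{-1}\rangle&\approx-\langle\varphi|a^\dagger(\tilde v)K\varphi'\rangle,\\\langle\varphi|a^\dagger(p)\varphi'\rangle&=\langle\varphi|a^\dagger(\tilde v)K\varphi'\rangle-\langle K\varphi|a^\dagger(\tilde v)\varphi'\rangle .\end{aligned}$$

Put $\Xi=\xi_1+\beta a^\dagger(\tilde v)\varphi'$. Projecting the last equation of (13) on $\varphi$ gives

$$\sigma\approx-\langle K\varphi|\Xi+\xi_{-1}\rangle .$$

Since $\varphi$ and $\xi_{-1}$ are real, $\mathrm{Im}\,\sigma\approx\mathrm{Im}\langle\Xi|K\varphi\rangle$.

By (7),

$$(H-E_{m-1})\Xi\approx K\varphi+\beta a^\dagger(g)\varphi' .$$

Take the scalar product with $\Xi$. The left side is real. The state $\varphi'$ has no atoms on the support of $g$, so

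$$\beta\langle\Xi|a^\dagger(g)\varphi'\rangle=|\beta|^2\langle\tilde v|g\rangle=2i|\beta|^2 .$$

Therefore $\mathrm{Im}\langle\Xi|K\varphi\rangle\approx-2|\beta|^2$, which is (14). ∎
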